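\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Confinement of concentrated vortices beyond the logarithmic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how long several vortices of size $\eps$ stay concentrated under the two-dimensional Euler equation. For vortices of arbitrary shape, the known time scale is $|\log\eps|$. We first prove confinement for a time of order $|\log\eps|^2$, as long as the centers stay apart. More precisely, we reach the time $\min\{c|\log\eps|^2/\cD_0,\eps^{-4/3+\eta}\}$ for any $\eta>0$, where $\cD_0=O(1)$ is the deficit of the initial vortices in Riesz's rearrangement inequality. This also improves the known time $\eps^{-1}$ for nearly circular vortices. We then remove the separation hypothesis in several cases, and show that the vortices follow any linearly stable point vortex motion for a time of order $|\log\eps|^2$.
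\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be either $\R^2$ or a smooth, bounded, simply connected planar domain. The vorticity of an ideal fluid in $\Omega$ satisfies
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u(t,x)=\nabla^\perp\int_\Omega G(x,y)\,\omega(t,y)\,dy,
\end{equation}
where $G(x,y)=\frac1{2\pi}\log|x-y|+\tilde G(x,y)$ is the Dirichlet Green function, with $\tilde G=0$ if $\Omega=\R^2$. For bounded and compactly supported data there is a unique global solution. It is transported by a measure-preserving flow and conserves the energy $\iint G\,\omega\,\omega$; see \cite{Yud,MPbook}.

Suppose that the initial vorticity consists of $N$ blobs of size $\eps\ll1$, with circulations $\gamma_1,\dots,\gamma_N$. Set $G_{ij}:=G$ for $i\ne j$ and $G_{ii}:=\tilde G$. The centers of the blobs are expected to follow the point vortex system
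\begin{equation}\label{pv}
\dot Z=f(Z),\qquad \gamma_if_i=\nabla_{Z_i}^\perp H,\qquad H(Z):=\frac12\sum_{i,j}\gamma_i\gamma_jG_{ij}(Z_i,Z_j).
\end{equation}
This description requires the blobs to stay small, although each of them is strained by the others. We are interested in how long they do.

On fixed time intervals, concentration was proved by Marchioro and Pulvirenti \cite{MP83,MP93}; see also Turkington \cite{Tur}. Butt\`a and Marchioro \cite{BM} showed that, for $\beta<\frac12$, the supports stay within $\eps^\beta$ of the point vortices up to the time $c|\log\eps|$. The logarithm comes from Gronwall's inequality for the second moment of a blob, which may a priori grow exponentially under an external strain. Longer times are known for special motions, along which the strain vanishes or decays: expanding configurations \cite{BM,Zb}, and one vortex at certain stationary points of a bounded domain \cite{BM,DI}. In the other direction, Donati \cite{Don} constructed solutions that leave an unstable point vortex configuration in logarithmic time. This limits how long one can follow a prescribed solution of \eqref{pv}, but it does not say that the blobs spread.

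For general motions, the logarithmic time has been passed under an assumption on the shape of the blobs. For a probability density $\mu$ with symmetric decreasing rearrangement $\mu^*$, let
\[
\cE[\mu]:=-\frac1{2\pi}\iint\log|x-y|\,\mu(x)\mu(y)\,dxdy,\qquad \cD[\mu]:=\cE[\mu^*]-\cE[\mu].
\]
Riesz's rearrangement inequality \cite[Section 3.7]{LL} gives $\cD[\mu]\ge0$, and Yan and Yao \cite{YY} proved that $\cD[\mu]$ controls the distance from $\mu$ to the translates of $\mu^*$. Meyer \cite{Mey} brought such stability estimates into the confinement problem. For nearly circular blobs, whose deficits are bounded by a sufficiently high power of $\eps$, he proved confinement for algebraic times as long as the blobs remain separated. The longest of these times is $\eps^{-1}$, up to a logarithmic factor.

This leaves the question, which goes back to \cite{BM}, of whether $|\log\eps|$ is the true time scale for blobs of arbitrary shape in a general motion. As far as we know, no longer time has been obtained in this setting, even for two vortices in the plane. We show that the true time scale is longer. The same argument takes nearly circular blobs past the time $\eps^{-1}$.

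\subsection{Our results}
For $d>0$, let $\cK_d$ be the open set of all $X\in\Omega^N$ with $|X_i-X_j|>d$ for $i\ne j$ and $\operatorname{dist}(X_i,\partial\Omega)>d$. We make the following assumptions, where $\gamma_i\neq0$, $M$ and $d$ are fixed.

\smallskip
\noindent\textbf{(A1)} $\omega(0)=\sum_{i=1}^N\gamma_i\mu_i(0)$, where each $\mu_i(0)$ is a probability density with center of mass $X_i(0)$.

\noindent\textbf{(A2)} $\supp\mu_i(0)\subset B(X_i(0),\eps)$ and $\|\mu_i(0)\|_\infty\le M\eps^{-2}$.

\noindent\textbf{(A3)} $X(0)\in\cK_d$.
\smallskip

Let $\mu_i(t)$ be the image of $\mu_i(0)$ under the flow, let $X_i(t)$ be its center of mass, and let $T_d\in(0,\infty]$ be the first time at which $X(t)$ leaves $\cK_d$. Set $\cD_0:=\sum_i\cD[\mu_i(0)]$. By \textbf{(A2)} we have $\cE[\mu_i(0)]\ge-\frac1{2\pi}\log(2\eps)$ and $\cE[\mu_i(0)^*]\le-\frac1{2\pi}\log\eps+\frac M4$. Hence, whatever the shapes are,
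\begin{equation}\label{D0}
\cD_0\le N(M+1).
\end{equation}

Our main result gives a confinement time in terms of $\cD_0$.

\begin{theorem}\label{thm1}
Let $\eta\in(0,1)$. There are $c,C,\eps_0>0$, depending only on $\Omega,N,\gamma,M,d,\eta$, with the following property. Assume \textbf{\textup{(A1)--(A3)}} with $\eps<\eps_0$, and set
\[
T_*:=\min\Big\{\frac{c\,|\log\eps|^2}{\cD_0},\ \eps^{-\frac43+\eta}\Big\},
\]
where the first entry is $+\infty$ if $\cD_0=0$. Then for all $t\in[0,T_*]$ with $t<T_d$ and all $i$,
\begin{gather}
\supp\mu_i(t)\subset B\big(X_i(t),\,\eps^{\frac12-\frac\eta4}(1+t)^{\frac38}\big),\label{main1}\\
|\dot X(t)-f(X(t))|\le C\eps^{2-\frac\eta8}(1+t)^{\frac12},\label{main2}\\
\cD[\mu_i(t)]\le C\big(\cD_0+\eps^{\frac43}\big).\label{main3}
\end{gather}
\end{theorem}

\noindent\textbf{Remarks.} 1. The radius in \eqref{main1} is at most $2\eps^{\eta/8}$. By \eqref{D0}, we have $T_*\ge c'|\log\eps|^2$ for all admissible data, with $c'>0$ independent of $\eps$.

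2. If $\cD_0\le\eps^b$ with $0<b<\frac43$, the theorem with a small $\eta$ gives the time $c\,\eps^{-b}|\log\eps|^2$. Thus every positive power $b$ yields an algebraic time. If $\cD_0\le\eps^{4/3}$, and in particular for radially decreasing blobs, the time is $\eps^{-4/3+\eta}$.

3. We do not know whether these times are optimal. In particular, we neither prove nor exclude an algebraic time for arbitrary shapes. The bound $\|\mu_i(0)\|_\infty\le M\eps^{-2}$ is the one given by rescaling a bounded profile, and our proof uses it. The logarithmic result of \cite{BM} allows higher powers of $\eps^{-1}$.

\medskip
Since point vortices can collide, some separation hypothesis is needed in general. Our second result lists cases in which it holds automatically.

\begin{theorem}\label{thm2}
Let $Z^0\in\Omega^N$ have distinct components, and assume one of the following:
\begin{enumerate}
\item[(a)] $\Omega=\R^2$ and $N=2$;
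\item[(b)] $\Omega=\R^2$ and all $\gamma_i$ have the same sign;
\item[(c)] $\Omega$ is bounded and $N=1$.
\end{enumerate}
Then there is $d>0$ such that, for every $\eta\in(0,1)$ and all sufficiently small $\eps$, the conditions \textbf{\textup{(A1)--(A2)}} and $|X(0)-Z^0|\le\eps$ imply $T_d>T_*$.
\end{theorem}

Our last result is in the form considered in \cite{BM}, with discs centered on an exact solution of \eqref{pv}. It requires some stability of that solution, as one expects from \cite{Don}.

\begin{theorem}\label{thm3}
Let $Z$ solve \eqref{pv} with $Z(t)\in\cK_{2d}$ for all $t\ge0$. Assume that the propagator of the linearized system $\dot e=Df(Z(t))e$ satisfies
\begin{equation}\label{lin}
\|\mathcal U(t,s)\|\le Ae^{A\sqrt t}\qquad\text{for }0\le s\le t,
\end{equation}
with some constant $A$. For each $\beta\in(0,\frac12)$ there is $c_1>0$ such that, for all sufficiently small $\eps$, the conditions \textbf{\textup{(A1)--(A2)}} and $|X(0)-Z(0)|\le\eps$ imply
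\[
\supp\mu_i(t)\subset B(Z_i(t),\eps^\beta)\qquad\text{for }0\le t\le c_1|\log\eps|^2 .
\]
\end{theorem}

The propagator grows at most polynomially, so that \eqref{lin} holds, for every relative equilibrium whose linearization in the co-moving frame has purely imaginary spectrum. This includes every motion of two vortices in the plane. Condition \eqref{lin} also holds for one vortex on a regular closed level curve of $H$.

\subsection{Strategy of proof}
The starting point is the idea of Yan and Yao \cite{YY}: split off an explicit piece of the interaction potential so that the remainder is still radially decreasing. Riesz's inequality disposes of the remainder, and so the deficit controls the explicit piece. With a quadratic piece this yields their $L^1$ stability estimate, which describes the core of a blob. With the long-range piece of the logarithm, it shows that the mass at distance $r\gg\eps$ from the core is $O(\cD/\log(r/\eps))$. The use of the deficit as an almost conserved quantity, together with a tail estimate of this kind, is due to Meyer \cite{Mey}.

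As in \cite{YY}, the quantity we work with is the second moment $I$, which the self-interaction of a blob leaves unchanged. The external strain gives $I'\lesssim I$. We replace $|z|^2$ by a function $P=|z|^2+O(|z|^4)$ that is almost constant for a passive particle circling a point vortex in the strain. This is classical averaging \cite{Kru}, and a passive particle model was already studied in \cite{BM}. The new observation concerns the full nonlinear equation: the error in the conservation of $\int P\,d\mu$ is bounded by the square of the \emph{first} moment. By the tail estimate, this square is smaller than $I$ by a logarithm. The stability of the core then gives, in effect,
\[
I'\lesssim\eps^2\sqrt{\cD}+\frac{\cD\,I}{\log(2+I/\eps^2)} .
\]
So $I$ grows like $e^{C\sqrt{\cD t}}$ rather than $e^{Ct}$, which explains the time $|\log\eps|^2/\cD$. A second corrector, obtained from $P$, keeps $\cD$ under control. We pass from $I$ to the support through high moments, following Iftimie, Sideris and Gamblin \cite{ISG}.

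\subsection{Organization of the paper}
Section~\ref{sec2} contains the estimates for a single density at a fixed time. In Section~\ref{sec3} we construct $P$ and derive the evolution inequalities. Theorem~\ref{thm1} is proved in Section~\ref{sec4}, and Theorems~\ref{thm2} and \ref{thm3} in Section~\ref{sec5}.

\subsection{Notations}
We write $z^\perp=(-z_2,z_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\partial_\theta=z^\perp\cdot\nabla$, and $K(z)=z^\perp/(2\pi|z|^2)$. The second moment is $M_2[\rho]=\int|z|^2\rho\,dz$, and $\log_+=\max\{\log,0\}$. We write $a\lesssim b$, or $a=O(b)$, if $|a|\le Cb$ with $C$ depending only on the fixed parameters. These never include $\eps$, the time, or the small constant $c$ in $T_*$.

\section{Splitting the logarithmic potential}\label{sec2}

In this section $\rho$ is a compactly supported probability density on $\R^2$ such that, for a fixed $M'$,
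\begin{equation}\label{static}
\int z\rho\,dz=0,\qquad\|\rho\|_\infty\le M\eps^{-2},\qquad\supp\rho^*\subset\overline{B(0,\eps)},\qquad\cD[\rho]\le M'.
\end{equation}
We abbreviate $\cD=\cD[\rho]$ and $I=M_2[\rho]$. We need the planar logarithmic case of the theorem of Yan and Yao.

\begin{proposition}[{\cite[Theorem 1.1]{YY}}]\label{propYY}
There is a universal $c_0>0$ such that every bounded, compactly supported probability density $\rho$ on $\R^2$ with $\supp\rho^*\subset\overline{B(0,R_*)}$ satisfies
\[
\cD[\rho]\ge c_0R_*^{-2}\|\rho\|_\infty^{-1}\inf_{p\in\R^2}\|\rho-\rho^*(\cdot-p)\|_1^2 .
\]
\end{proposition}

The infimum is attained, because the $L^1$ distance is continuous in $p$ and tends to its maximal value $2$ at infinity. The next lemma adds control of the first moment.

\begin{lemma}\label{lem_tail}
Assume \eqref{static}. There is $p\in\R^2$ such that $\sigma:=\rho-\rho^*(\cdot-p)$ and $\alpha:=|p|+\int|z||\sigma|\,dz$ satisfy
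\[
\|\sigma\|_1\lesssim\sqrt\cD,\qquad \alpha^2\lesssim\eps^2\cD+\frac{\cD\,I}{\log(2+I/\eps^2)} .
\]
\end{lemma}

\begin{proof}
We decompose the potential as
\[
-\log|x|=\log_+\frac{2\eps}{|x|}-\log_+\frac{|x|}{2\eps}-\log(2\eps).
\]
The first term is nonnegative and radially decreasing, so its contribution to $\cD$ is nonnegative by Riesz's inequality. The second term vanishes on $\supp\rho^*-\supp\rho^*$. Therefore
\begin{equation}\label{split}
\iint\log_+\frac{|z-w|}{2\eps}\,\rho(z)\rho(w)\,dzdw\le2\pi\cD .
\end{equation}
We claim that $p$ can be chosen so that
\begin{equation}\label{tail}
\|\sigma\|_1\lesssim\sqrt\cD\qquad\text{and}\qquad\int\log_+\frac{|z-p|}{4\eps}\,\rho(z)\,dz\le4\pi\cD .
\end{equation}
First take the minimizer $p$ in Proposition~\ref{propYY}, which gives the first bound. If $\|\sigma\|_1\le1$, then $B(p,\eps)$ carries at least half of the mass of $\rho$. For $w\in B(p,\eps)$ and $|z-p|\ge4\eps$ we have $|z-w|\ge|z-p|/2$, so \eqref{split} gives the second bound. If instead $\|\sigma\|_1>1$, then $\cD\gtrsim1$ and the first bound holds for every $p$. In that case we replace $p$ by a point $w$ at which the integral in $z$ in \eqref{split} is at most $2\pi\cD$. This proves the claim.

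Since $\cD\le M'$, \eqref{tail} shows that a ball $B(p,C\eps)$ carries at least half of the mass. The ball $B(0,2\sqrt I)$ carries at least three quarters. So these balls meet, and
\[
\int|z-p|^2\rho\,dz=I+|p|^2\lesssim\eps^2+I .
\]
Let $y:=2+I/\eps^2$ and $a:=\int_{|z-p|>8\eps}|z-p|\rho\,dz$. Apply the Cauchy--Schwarz inequality and \eqref{tail}, and divide the remaining integral at $|z-p|=8\eps y^{1/4}$. This gives
\[
a^2\le4\pi\cD\int_{|z-p|>8\eps}\frac{|z-p|^2}{\log(|z-p|/4\eps)}\,\rho\,dz
\lesssim\cD\Big(\eps^2y^{1/2}+\frac{\eps^2y}{\log y}\Big)\lesssim\eps^2\cD+\frac{\cD I}{\log y}.
\]
Finally, $\int(z-p)\sigma\,dz=-p$, and $\sigma=\rho$ outside $B(p,8\eps)$. Hence
\[
\alpha\le4\int|z-p||\sigma|\,dz\le32\eps\|\sigma\|_1+4a,
\]
and the lemma follows.
\end{proof}

For a test function $\varphi$, the error made by replacing $\rho$ with a point vortex at the origin is
\begin{equation}\label{defB}
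\cB_\varphi[\rho]:=\int\nabla\varphi\cdot(K*\rho-K)\,\rho\,dz=\frac12\iint\Gamma_\varphi(z,w)\rho(z)\rho(w)\,dzdw,
\end{equation}
where, since $K$ is odd and $\int\rho=1$, we may take
\[
\Gamma_\varphi(z,w):=(\nabla\varphi(z)-\nabla\varphi(w))\cdot K(z-w)-\nabla\varphi(z)\cdot K(z)-\nabla\varphi(w)\cdot K(w).
\]
The kernel $\Gamma_\varphi$ is symmetric, and it vanishes identically for $\varphi=|z|^2$. The following bound for quartic corrections is the main estimate of the paper.

\begin{lemma}\label{lem_B}
Assume \eqref{static}. Let $g=|z|^2\tilde g$, where $\tilde g\in C_c^\infty(B(0,1))$, $\|\tilde g\|_{C^4}\lesssim1$, $\tilde g(0)=0$ and $\nabla\tilde g(0)=0$. Then
\[
|\cB_g[\rho]|\lesssim\eps^2\sqrt\cD+\eps^4+\frac{\cD\,I}{\log(2+I/\eps^2)} .
\]
\end{lemma}

\begin{proof}
We have $|\nabla g|\lesssim|z|^3$ and $|D^2g|\lesssim|z|^2$. We first check that
\begin{equation}\label{Gamma}
|\Gamma_g(z,w)|\lesssim|z||w| .
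\end{equation}
By symmetry, let $|w|\le|z|$. If $|w|\ge|z|/2$, each of the three terms of $\Gamma_g$ is $O(|z|^2)$. If $|w|\le|z|/2$, we write
\begin{equation}\label{regroup}
\Gamma_g(z,w)=\nabla g(z)\cdot\big(K(z-w)-K(z)\big)-\nabla g(w)\cdot\big(K(z-w)+K(w)\big).
\end{equation}
The first term is $O(|z||w|)$ and the second is $O(|w|^2)$. This proves \eqref{Gamma}.

Take $p,\sigma,\alpha$ from Lemma~\ref{lem_tail}, and put $\nu:=\rho^*(\cdot-p)$. We insert $\rho=\nu+\sigma$ into the double integral in \eqref{defB} and treat the three resulting terms.

(a) By \eqref{Gamma}, $|\iint\Gamma_g\,\sigma\sigma|\lesssim\alpha^2$.

(b) Let $\ell:=\eps+|p|$, so that $\nu$ is supported in $\overline{B(0,\ell)}$. If $|z|\le2\ell$, then $\int\Gamma_g(z,w)\nu(w)\,dw=O(\ell^2)$ by \eqref{Gamma}. If $|z|>2\ell$, Newton's theorem gives $K*\nu(z)=K(z-p)$, so by \eqref{regroup}
\[
\int\Gamma_g(z,w)\nu(w)\,dw=\nabla g(z)\cdot\big(K(z-p)-K(z)\big)+O(\ell^2)=O(|z||p|+\ell^2).
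\]
Thus $|\iint\Gamma_g\,\sigma\nu|\lesssim\alpha|p|+\ell^2\|\sigma\|_1\lesssim\alpha^2+\eps^2\sqrt\cD$.

(c) In polar coordinates around $p$, the field $\nu\,(K*\nu)$ is tangential, with modulus depending only on the radius. Hence $\int\nabla g\cdot(K*\nu)\,\nu\,dz=0$. Moreover $\nabla g\cdot K=\frac1{2\pi}\partial_\theta\tilde g=:g_1$. It follows that
\[
\frac12\iint\Gamma_g\,\nu\nu=-S(p),\qquad S(x):=\int g_1(x+z)\rho^*(z)\,dz .
\]
We have $S(0)=0$, since $g_1$ has mean zero on each circle around the origin. Next, $\nabla g_1(z)=D^2g_1(0)z+O(|z|^2)$, and the linear term integrates to zero against $\rho^*$, so $|\nabla S(0)|\lesssim\eps^2$. As $|D^2S|\lesssim1$, we obtain $|S(p)|\lesssim\eps^2|p|+|p|^2\lesssim\eps^4+\alpha^2$.

Adding (a)--(c) and using Lemma~\ref{lem_tail} with $\cD\lesssim\sqrt\cD$ completes the proof.
\end{proof}

For high moments we only need the center of mass condition.

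\begin{lemma}\label{lem_high}
Let $k\ge3$ be fixed, and let $\rho$ be a bounded probability density supported in $B(0,r)$, with $\int z\rho\,dz=0$. If $|\nabla\varphi|\lesssim|z|^{2k-1}$ and $|D^2\varphi|\lesssim|z|^{2k-2}$ in $B(0,r)$, then
\[
|\cB_\varphi[\rho]|\lesssim M_2[\rho]\int|z|^{2k-4}\rho\,dz .
\]
\end{lemma}

\begin{proof}
Adding $\nabla\varphi(z)\cdot DK(z)w+\nabla\varphi(w)\cdot DK(w)z$ to $\Gamma_\varphi$ does not change the double integral in \eqref{defB}. The new kernel is symmetric, so it suffices to bound it by $C|z|^{2k-4}|w|^2$ for $|w|\le|z|$. If $|w|\ge|z|/2$, all its terms are $O(|z|^{2k-2})$. If $|w|\le|z|/2$, it equals
\[
\nabla\varphi(z)\cdot\big(K(z-w)-K(z)+DK(z)w\big)-\nabla\varphi(w)\cdot\big(K(z-w)+K(w)-DK(w)z\big).
\]
These two terms are $O(|z|^{2k-4}|w|^2)$ and $O(|w|^{2k-3}|z|)$ respectively, and $2k-3\ge2$.
\end{proof}

\section{Reducing to an adiabatic invariant}\label{sec3}

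We now construct the corrected second moment, and then compute its evolution under \eqref{euler}. For $X\in\cK_d$ and $|z|<d/4$, let
\[
\psi_i(x,X):=\sum_j\gamma_jG_{ij}(x,X_j),\qquad
\Psi_i(z,X):=\psi_i(X_i+z,X)-\psi_i(X_i,X)-z\cdot\nabla_x\psi_i(X_i,X).
\]
The symmetry of $G$ gives $f_i(X)=\nabla_x^\perp\psi_i(X_i,X)$. We call a function on $B(0,d/4)\times\cK_d$ \emph{regular} if it is smooth and bounded together with all its derivatives. The functions $f$, $\nabla H$ and $\Psi_i$ are regular. Also, $\Psi_i$ is harmonic in $z$, and $\Psi_i=O(|z|^2)$.

Consider a passive particle at $X_i+z$, carried by point vortices at $X$. The derivative along its motion is
\[
\cL_i:=\big(\gamma_iK(z)+\nabla_z^\perp\Psi_i(z,X)\big)\cdot\nabla_z+f(X)\cdot\nabla_X .
\]

\begin{lemma}\label{lem_inv}
For each integer $m\ge2$ and each $i$, there is a regular function $s_i=O(|z|^2)$ such that
\[
P_i:=|z|^2e^{q_i},\qquad q_i:=\frac{4\pi}{\gamma_i}\Psi_i+|z|^2s_i,
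\]
satisfies
\begin{equation}\label{inv}
\cL_i\log P_i=\frac{4\pi}{\gamma_i}f\cdot\nabla_X\Psi_i+\cL_i(|z|^2s_i)=O(|z|^m).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$. The vector field $\gamma K+\nabla_z^\perp\Psi$ equals $\nabla_z^\perp(\frac{\gamma}{4\pi}\log|z|^2+\Psi)$. This gives the first equality in \eqref{inv}, for any $s$. Explicitly,
\begin{equation}\label{hom}
\cL\log P=\frac{4\pi}\gamma f\cdot\nabla_X\Psi+\frac\gamma{2\pi}\partial_\theta s+\nabla_z^\perp\Psi\cdot\nabla_z(|z|^2s)+|z|^2f\cdot\nabla_Xs,
\end{equation}
which is regular when $s$ is.

We argue by induction. Suppose that $\cL\log P=Q_k+O(|z|^{k+1})$, where $k\geq2$ and $Q_k$ is a homogeneous polynomial of degree $k$ in $z$, with regular coefficients. For $k=2$ this holds with $s=0$. Let $b(X)$ be the mean of $Q_k$ on the unit circle.

\smallskip
\noindent\textbf{Case 1.} $b\equiv0$. This is automatic for odd $k$. It also holds for $k=2$, because $Q_2$ is harmonic. The operator $\partial_\theta$ is invertible on homogeneous polynomials of degree $k$ with mean zero. So there is such a polynomial $\tilde s$, with regular coefficients, for which $\frac\gamma{2\pi}\partial_\theta\tilde s=-Q_k$. Adding $\tilde s$ to $s$ changes the last two terms of \eqref{hom} by $O(|z|^{k+2})$. Afterwards $\cL\log P=O(|z|^{k+1})$.

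\smallskip
\noindent\textbf{Case 2.} $k\ge4$ is even. We reduce to Case 1 using incompressibility. Fix a nonzero $\chi\in C_c^\infty((1,2))$ with $\chi\ge0$. For small $|\lambda|$, set
\[
V(\lambda,X):=\int_{|y|<2}\chi\big(|y|^2e^{q(\lambda y,X)}\big)\,dy .
\]
This function is smooth, with bounded derivatives. For $\lambda>0$ it equals $\lambda^{-2}\int_{|z|<2\lambda}\chi(P/\lambda^2)\,dz$, and the integrand is compactly supported in $\{0<|z|<2\lambda\}$. The $z$-component of $\cL$ is divergence free there. Therefore
\begin{align*}
f\cdot\nabla_XV&=\lambda^{-2}\int_{|z|<2\lambda}\cL\big[\chi(P/\lambda^2)\big]\,dz
=\int_{|y|<2}\chi'(|y|^2e^{q})\,|y|^2e^{q}\,(\cL\log P)(\lambda y,X)\,dy\\
&=\kappa\,b(X)\lambda^k+O(\lambda^{k+1}),
\end{align*}
where
\[
\kappa=\int\chi'(|y|^2)|y|^{k+2}dy=-\pi\Big(\frac k2+1\Big)\int\chi(\tau)\tau^{k/2}d\tau\ne0 .
\]
Thus the regular function $a(X):=-\partial_\lambda^kV(0,X)/(k!\,\kappa)$ satisfies $f\cdot\nabla a=-b$. Adding $a|z|^{k-2}$ to $s$ changes \eqref{hom} by
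\[
-ka|z|^{k-2}\partial_\theta\Psi-b|z|^k .
\]
The first of these terms is $O(|z|^k)$ and has mean zero on circles. Hence the terms of degree less than $k$ still vanish, and the new $Q_k$ has mean zero. Now Case 1 applies.

\smallskip
All the terms added to $s$ have degree at least two, so $s=O(|z|^2)$. The induction gives \eqref{inv} after finitely many steps.
\end{proof}

Fix $m$, and choose $r_0\le\min\{1,d/8\}$ such that $|q_i|\le\log2$ on $B(0,r_0)\times\cK_d$. Then $|z|^2/2\le P_i\le2|z|^2$ there. For a solution of \eqref{euler} satisfying \textbf{(A1)--(A3)}, define $\rho_i(t,z):=\mu_i(t,X_i(t)+z)$ and
\[
I:=\sum_iM_2[\rho_i],\qquad J:=\sum_i\int P_i(z,X(t))\rho_i\,dz,\qquad D:=\sum_i\gamma_i^2\,\cD[\rho_i].
\]
Since the flow preserves measure, $\rho_i^*$ does not depend on time, and $\rho_i$ satisfies the first three conditions in \eqref{static}.

\begin{lemma}\label{lem_evol}
Suppose that on $[0,\tau]$ we have $X\in\cK_d$, $\supp\rho_i\subset\overline{B(0,R)}$ with $R\le r_0/2$, and $D\le\delta\lesssim1$. Put
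\[
\mathcal R:=\eps^2\sqrt\delta+\eps^4+\frac{\delta I}{\log(2+I/\eps^2)} .
\]
Then on $[0,\tau]$ we have $I/2\le J\le2I$ and
\begin{gather}
|\dot X-f(X)|\lesssim I,\label{evX}\\
|J'|\lesssim\mathcal R+(R^m+I)I,\label{evJ}\\
|D(t)-D(0)|\lesssim I(t)+I(0)+\int_0^t(\mathcal R+R^m+I^2)\,dt'.\label{evD}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The motion relative to the centers.} The velocity at $X_i+z$ is $\gamma_iK*\rho_i(z)+F_i(z)$, where
\[
F_i(z)=\sum_j\gamma_j\int\nabla_x^\perp G_{ij}(X_i+z,X_j+w)\rho_j(w)\,dw .
\]
We expand in $w$ and use $\int w\rho_j\,dw=0$. This gives $F_i=f_i(X)+\nabla_z^\perp\Psi_i+O(I)$, where the error is measured in $C^1(B(0,r_0))$. Since $\int(K*\rho_i)\rho_i=0$, we have $\dot X_i=\int F_i\rho_i\,dz$. Expanding in $z$ now gives \eqref{evX}. Consequently, the relative position of a fluid particle in $\supp\mu_i$ satisfies
\[
\dot z=\gamma_iK*\rho_i+\nabla_z^\perp\Psi_i+b_i,\qquad\|b_i\|_{C^1(B(0,r_0))}\lesssim I .
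\]
Along such a trajectory, a smooth function $\varphi(z,X)$ satisfies, for $z\ne0$,
\begin{equation}\label{traj}
\frac{d\varphi}{dt}=\cL_i\varphi+\gamma_i\nabla_z\varphi\cdot(K*\rho_i-K)+b_i\cdot\nabla_z\varphi+(\dot X-f)\cdot\nabla_X\varphi .
\end{equation}
For regular $\varphi$, integrating over the particles gives
\begin{equation}\label{weak}
\frac d{dt}\int\varphi\rho_i=\int(\cL_i\varphi)\rho_i+\gamma_i\cB_\varphi[\rho_i]+\int\big(b_i\cdot\nabla_z\varphi+(\dot X-f)\cdot\nabla_X\varphi\big)\rho_i .
\end{equation}

\emph{Step 2. The second moment.} Take $\varphi=P_i$ in \eqref{weak}. By \eqref{inv}, the first term is $O(R^mI)$. The last term is $O(I^2)$, because $b_i\cdot\nabla_zP_i=2b_i(0)\cdot z+O(I|z|^2)$ and $\int z\rho_i=0$. Since $\cB_{|z|^2}=0$, we have $\cB_{P_i}=\cB_g$ with $g=|z|^2(e^{q_i}-1)$. After a cutoff outside $B(0,r_0/2)$, Lemma~\ref{lem_B} applies to $g$. The function $x\mapsto x/\log(2+x)$ is increasing, so we get $|\cB_{P_i}[\rho_i]|\lesssim\mathcal R$. This proves \eqref{evJ}.

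\emph{Step 3. The deficit.} Let
\[
U(X):=\frac12\sum_{i,j}\gamma_i\gamma_j\iint G_{ij}(X_i+z,X_j+w)\rho_i(z)\rho_j(w)\,dzdw,
\]
viewed as a function of $X$ with the densities $\rho_i(t)$ frozen. We have $\frac12\iint G\,\omega\,\omega=U-\frac12\sum_i\gamma_i^2\cE[\rho_i]$, and $\cE[\rho_i^*]$ is constant in time. Hence
\begin{equation}\label{energy}
\tfrac12D+U\ \text{ is conserved}.
\end{equation}
The operation $F\mapsto\int F\rho_i\,dz-F(0)$ is bounded by $CI\|D^2F\|_\infty$. Applying this in each of the variables $z$ and $w$, we obtain
\begin{equation}\label{U}
U=H+\sum_i\gamma_i\int\Psi_i\rho_i\,dz+O(I^2),
\end{equation}
and the same expansion holds for the gradients in $X$. In particular, $U=H+O(I)$.

The formula for $\dot X_i$ in Step 1 reads $\gamma_i\dot X_i=\nabla^\perp_{X_i}U$. Using $\gamma_if_i=\nabla^\perp_{X_i}H$, $f\cdot\nabla H=0$ and \eqref{U}, we find
\begin{equation}\label{dH}
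\frac d{dt}H(X)=-f\cdot\nabla_XU=-\sum_i\gamma_i\int(f\cdot\nabla_X\Psi_i)\rho_i\,dz+O(I^2).
\end{equation}
On the other hand, take $\varphi=|z|^2s_i$ in \eqref{weak}. By \eqref{inv} and Lemma~\ref{lem_B},
\[
\frac d{dt}\,\frac{\gamma_i^2}{4\pi}\int|z|^2s_i\rho_i\,dz=-\gamma_i\int(f\cdot\nabla_X\Psi_i)\rho_i\,dz+O(R^m+\mathcal R+I^2).
\]
Subtracting the sum of these identities from \eqref{dH} gives
\[
\frac d{dt}\Big(H(X)-\sum_i\frac{\gamma_i^2}{4\pi}\int|z|^2s_i\rho_i\,dz\Big)=O(R^m+\mathcal R+I^2).
\]
The quantity in parentheses is $U+O(I)$, so \eqref{evD} follows from \eqref{energy}.
\end{proof}

\section{Confinement near the centers of vorticity}\label{sec4}

We can now prove the main theorem by a continuity argument involving the second moment, the deficit and the support.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm1}}}]
Apply Lemma~\ref{lem_inv} with $m:=\lceil40/\eta\rceil$. The constant $c\le1$ is chosen in Step 1, and $\eps$ is then taken sufficiently small. Fix $T\in[0,T_*]$ with $T<T_d$, and set
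\[
R:=\eps^{\frac12-\frac\eta4}(1+T)^{\frac38},\qquad I_*:=\eps^{2-\frac\eta8}(1+T)^{\frac12},\qquad\delta:=2D(0)+\eps^{\frac43}.
\]
By \eqref{D0} we have $\delta\lesssim1$. Since $1+T\le2\eps^{-4/3+\eta}$ and $\cD_0T\le c|\log\eps|^2$, we also have
\begin{equation}\label{par}
\begin{gathered}
\eps^{\frac12}\le R\le2\eps^{\frac\eta8},\qquad R^m\le\eps^4\le I_*\le2\eps^{\frac43+\frac{3\eta}8},\\
(1+T)I_*=\eps^{\frac{7\eta}8}R^4,\qquad\delta T\lesssim c|\log\eps|^2+1 .
\end{gathered}
\end{equation}
Suppose that on some interval $[0,\tau]\subset[0,T]$,
\begin{equation}\label{boot}
I\le I_*,\qquad D\le\delta,\qquad\supp\rho_i\subset\overline{B(0,R)}\quad\text{for all }i .
\end{equation}
These bounds hold with room to spare at $t=0$. We show that on $[0,\tau]$ they improve to $I_*/2$, $3\delta/4$ and $3R/4$. As $I$, $D$ and the radii of the supports are continuous in time, the improved bounds then hold on all of $[0,T]$. Evaluated at $t=T$ and combined with \eqref{evX}, they give \eqref{main1}--\eqref{main3}.

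\smallskip
\emph{Step 1. The second moment.} Let $y:=3+J/\eps^2$. By \eqref{par} and \eqref{boot}, we have $\log y\le|\log\eps|$ and
\[
R^m+I\le2I_*\le\frac{\eps^{4/3}}{|\log\eps|}\le\frac\delta{\log y} .
\]
Also $\eps^4\le\eps^2\sqrt\delta$. Thus \eqref{evJ} gives, for some $C_1\lesssim1$,
\[
y'\le C_1\sqrt\delta+C_1\delta\,\frac y{\log y}.
\]
Set $Y:=y+C_1\sqrt\delta\,(T-t)$. The function $y/\log y$ increases for $y\ge3$, so $Y'\le C_1\delta Y/\log Y$. In other words, $((\log Y)^2)'\le2C_1\delta$. Since $y(0)\lesssim1$, it follows that
\[
I\lesssim\eps^2Y\lesssim\eps^2(1+\sqrt\delta\,T)\exp\sqrt{2C_1\delta T}.
\]
By the last bound in \eqref{par}, we can fix $c$ so small that $\exp\sqrt{2C_1\delta T}\lesssim\eps^{-\eta/16}$. The same bound gives $\sqrt\delta\,T\lesssim|\log\eps|\sqrt T$. Therefore
\[
I\lesssim\eps^{2-\frac\eta{16}}|\log\eps|(1+T)^{\frac12},
\]
and so $I\le I_*/2$ for small $\eps$.

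\smallskip
\emph{Step 2. The deficit.} From \eqref{evD}, \eqref{par} and \eqref{boot},
\[
D(t)-D(0)\lesssim I_*+T\big(\eps^2\sqrt\delta+\delta I_*+I_*^2\big).
\]
Since $\delta\ge\eps^{4/3}$, we have
\[
I_*\le2\eps^{\frac{3\eta}8}\delta,\qquad T\eps^2\sqrt\delta\le\eps^{\frac23+\eta}\sqrt\delta\le\eps^\eta\delta,\qquad TI_*\le\eps^{\frac{7\eta}8}.
\]
Hence $D(t)\le D(0)+C\eps^{3\eta/8}\delta\le3\delta/4$.

\smallskip
\emph{Step 3. The mass far from the center.} Let $k:=\lceil48/\eta\rceil$ and $N_k:=\int P_i^k\rho_i\,dz$. Take $\varphi=P_i^k$ in \eqref{weak}. We have $|\cL_i\varphi|\lesssim R^m|z|^{2k}$, and the last integrand in \eqref{weak} is $O(I|z|^{2k-1})$. Lemma~\ref{lem_high} and H\"older's inequality now give
\[
N_k'\lesssim I_*\int|z|^{2k-4}\rho_i\,dz\lesssim I_*N_k^{1-\frac2k}.
\]
So $N_k^{2/k}\lesssim\eps^4+TI_*\lesssim\eps^{7\eta/8}R^4$. By Chebyshev's inequality,
\begin{equation}\label{mass}
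\int_{|z|\ge R/8}\rho_i\,dz\lesssim\eps^{\frac{7\eta k}{16}}\le\eps^{20}.
\end{equation}

\smallskip
\emph{Step 4. The support.} Let $R/4\le|z|\le R$. The center of mass condition allows us to write
\[
K*\rho_i(z)-K(z)=\int\big(K(z-w)-K(z)+DK(z)w\big)\rho_i(w)\,dw .
\]
For $|w|\le|z|/2$, the expression in parentheses is $O(|w|^2/R^3)$. For $|w|>|z|/2$, the same bound holds for its last two terms. For the remaining term we use \eqref{mass} and the elementary inequality $\||K|*F\|_\infty\lesssim\|F\|_\infty^{1/2}\|F\|_1^{1/2}$ for $F\ge0$. The result is
\[
|K*\rho_i(z)-K(z)|\lesssim\frac I{R^3}+\eps^9\lesssim\frac{I_*}{R^3}.
\]
Now apply \eqref{traj} to $\varphi=\log P_i$. As long as a particle of $\supp\rho_i$ lies in the annulus $R/4\le|z|\le R$, we have $|\nabla_z\varphi|\lesssim1/R$ and $|\nabla_X\varphi|\lesssim1$, so
\[
\Big|\frac d{dt}\log P_i\Big|\lesssim R^m+\frac{I_*}{R^4}+\frac IR\lesssim\frac{I_*}{R^4}.
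\]
By \eqref{par}, $\log P_i$ changes by $O(\eps^{7\eta/8})$ during any stay in this annulus. All particles start in $B(0,\eps)\subset B(0,R/4)$. To pass from $|z|=R/4$ to $|z|=3R/4$, a particle would have to increase $P_i$ by a factor of at least $9/4$. This is impossible for small $\eps$. Thus $\supp\rho_i\subset\overline{B(0,3R/4)}$, which closes the argument.
\end{proof}

\section{Separation and point vortex trajectories}\label{sec5}

The two remaining theorems follow from Theorem~\ref{thm1} and finite-dimensional arguments.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm2}}}]
Let $\mathcal A:=\{X:|H(X)-H(Z^0)|\le1\}$. In case (b) we add to the definition of $\mathcal A$ the condition
\[
\sum_i|\gamma_i||X_i|^2\le1+\sum_i|\gamma_i||Z_i^0|^2 .
\]
In each case there is $d>0$ with $\mathcal A\subset\cK_{2d}$. In (a), $H$ is a nonzero multiple of $\log|X_1-X_2|$. In (b), $H$ is a combination of the terms $\log|X_i-X_j|$ with positive coefficients, and these terms are bounded above on $\mathcal A$. In (c), $H=\frac12\gamma_1^2\tilde G(X_1,X_1)$ tends to infinity at $\partial\Omega$.

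Apply Theorem~\ref{thm1} with this $d$. For $t\le T_*$ with $t<T_d$, the identity $f\cdot\nabla H=0$ and \eqref{main2} give
\[
|H(X(t))-H(X(0))|\lesssim\eps^{2-\frac\eta8}(1+t)^{\frac32}\lesssim\eps^\eta .
\]
In case (b), the conservation of $\int|x|^2\omega\,dx$ and Jensen's inequality also give
\[
\sum_i|\gamma_i||X_i(t)|^2\le\sum_i|\gamma_i|\big(|X_i(0)|^2+\eps^2\big).
\]
Hence $X(t)\in\mathcal A\subset\cK_{2d}$ for small $\eps$. By continuity, $T_d\le T_*$ is impossible.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm3}}}]
Choose $\eta\in(0,1)$ with $\frac12-\frac\eta4>\beta$. By \eqref{D0}, we can choose $c_1>0$ such that $A\sqrt{c_1}\le\frac18$ and $c_1|\log\eps|^2\le T_*$ for small $\eps$.

Let $e:=X-Z$, and consider an initial subinterval of $[0,c_1|\log\eps|^2]$ on which $|e|\le\eps^{3/4}$. On this interval the segment from $Z$ to $X$ lies in $\cK_d$, so Theorem~\ref{thm1} applies. By \eqref{main2} and Taylor's formula,
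\[
\dot e=Df(Z)e+O(\eps^{3/2}).
\]
Duhamel's formula and \eqref{lin} then yield
\[
|e(t)|\lesssim\eps^{-\frac18}\big(\eps+\eps^{\frac32}|\log\eps|^2\big)\lesssim\eps^{\frac78}.
\]
By continuity, this bound holds on the whole of $[0,c_1|\log\eps|^2]$. On that interval the radius in \eqref{main1} is $o(\eps^\beta)$, and the theorem follows.
\end{proof}

\end{document}
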